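\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\wg}{\widehat g}
\newcommand{\wn}{\widehat\nabla}
\newcommand{\ri}{\mathrm r}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\we}{\wedge}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{K\"ahler metrics conformal to Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a K\"ahler metric and $\tau$ a positive function such that
$\wg=g/\tau^2$ is a gradient Ricci soliton, with an arbitrary soliton
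function. If $\tau$ is a Killing potential and $\wg$ is complete or
non-steady, we show that $\wg$ is Einstein or locally K\"ahler. For complete
shrinking solitons in dimension four, no assumption on $\tau$ is needed:
$\wg$ is Einstein, locally K\"ahler, or covered by the round cylinder
$S^3\times\mathbb R$. This classifies the simply connected ones, and shows
that a compact Ricci soliton conformal to a K\"ahler surface is Einstein or
locally K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns triples $(g,\tau,f)$ on a connected manifold $M$ of
dimension $n=2m\ge4$. Here $g$ is a K\"ahler metric, $\tau$ is a positive
smooth function, and $\wg=g/\tau^2$ is a gradient Ricci soliton with
\emph{soliton function} $f$, that is,
\begin{equation}\label{sol}
\wn df+\widehat\ri=\lambda\,\wg\quad\text{for a constant }\lambda .
\end{equation}
We call these \emph{soliton triples}. The soliton is \emph{steady} if
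$\lambda=0$, and a \emph{shrinker} if $\lambda>0$. The function $\tau$ is a
\emph{Killing potential} if $J\nabla\tau$ is a Killing field or,
equivalently, if the Ricci tensor $\widehat\ri$ is $J$-invariant.

Maschler \cite[Theorem A]{M1} proved that $\wg$ is K\"ahler, for a second
complex structure, provided that $n\ge6$, $g$ is locally irreducible, and
$f=1/\tau$. The last condition makes $\tau$ a Killing potential. Our first
result says, roughly, that this consequence is the only hypothesis needed.

\begin{Theorem}\label{A}
Let $(g,\tau,f)$ be a soliton triple in which $\tau$ is a Killing potential,
and neither $\tau$ nor $f$ is constant.
\begin{enumerate}
\item[(i)] If $d\tau\we df=0$, then $\wg$ is K\"ahler, $f$ is affine in
$1/\tau$, and $\tau$ is a special K\"ahler-Ricci potential.
\item[(ii)] If $n\ge6$ and $\wg$ is complete or non-steady, then either
$\wg$ is Einstein or $d\tau\we df=0$.
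\item[(iii)] If $n=4$, then $\wg$ is Einstein or locally K\"ahler.
\end{enumerate}
\end{Theorem}

Part (i) contains the theorem of \cite{M1}, without its restrictions on
dimension and reducibility. That theorem was motivated by Tian's question
about the existence of compact non-K\"ahler Ricci solitons in dimension four,
and by the possibility of finding one in the conformal class of a K\"ahler
metric. Our main result rules out this possibility, apart from Einstein
metrics. It assumes nothing about $\tau$, $f$, symmetry or curvature.

\begin{Theorem}\label{B}
Let $(M,\wg)$ be a complete four-dimensional gradient shrinker which is
conformal to a K\"ahler metric. Then its universal cover is Einstein,
K\"ahler, or the round cylinder $S^3\times\mathbb R$.
\end{Theorem}

Compact Ricci solitons are gradient, and are shrinkers unless they are
Einstein \cite{P}, so the theorem covers all of them. Together with the known
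K\"ahler and Einstein classifications, it yields a complete list.

\begin{Corollary}\label{C}
Up to scale, the simply connected complete four-dimensional gradient
shrinkers conformal to K\"ahler metrics are the following: the
K\"ahler-Einstein del Pezzo surfaces; the Koiso-Cao and Wang-Zhu solitons;
$\mathbb C^2$ and $\mathbb{CP}^1\times\mathbb C$; the Feldman-Ilmanen-Knopf
and Bamler-Cifarelli-Conlon-Deruelle solitons; the Page and Chen-LeBrun-Weber
metrics; and $S^3\times\mathbb R$.
\end{Corollary}

We now describe the earlier work. Soliton triples with $d\tau\we df=0$ were
studied by Derdzinski \cite{D} and Maschler \cite{M2}, and the latter paper
gives a partial local classification. Fong \cite{Fo} found an identity for
four-dimensional shrinkers with $J$-invariant Ricci tensor. The result closest
to Theorem \ref{B} is due to Dung, Ribeiro and Tran \cite{DRT}, and builds on
the steady case treated in \cite{RT}. They ask which additional condition
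forces a conformally K\"ahler shrinker to be K\"ahler, and classify those which
are \emph{noncompact} and have $|df|$ \emph{constant on the components of the
regular levels of $f$}. Theorem \ref{B} removes both conditions.

The compact case is not immediate even for $U(2)$-invariant metrics. These
were examined numerically in \cite{DHW}, and Deng and Wang \cite{DW} have
settled the cohomogeneity one problem on $S^4$ and $S^2\times S^2$.
Proposition \ref{ode} includes the $U(2)$-invariant metrics on
$\mathbb{CP}^2$ and on its one-point blow-up. We do not extend Theorem \ref{B}
to higher dimensions. In dimension eight, a compact irreducible soliton which
is neither K\"ahler nor Einstein was recently constructed by Buttsworth and
Wood \cite{BW}.

Both proofs start from the fact that the $(2,0)$ part of $\nabla d\tau$ is
always a multiple of $\pa f\otimes\pa f$. When $n=4$ and
$\pa\tau\we\pa f\ne0$, this leads to first order equations, which we study by
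factoring $|df|^2$ in the ring of analytic germs at a minimum of $f$. When
$\pa\tau\we\pa f=0$, it leads either to a divergence identity or to ordinary
differential equations.

Riemannian background is collected in \S\ref{riem}, and the identities
implied by the K\"ahler condition in \S\ref{kahl}. Killing potentials are the
subject of \S\ref{kill}. The ordinary differential equations are analyzed in
\S\ref{odes}, and the reduction to them is carried out in \S\ref{geom}. The
proofs are assembled in \S\ref{proofs}.

\section{Conformal changes and Ricci solitons}\label{riem}

\subsection{Conformal changes}
Set $k=m-1$ and $u=\log\tau$. The symbols $\nabla$ and $\ri$ refer to $g$,
while \emph{all norms and contractions refer to $\wg$}, as does the operator
$\Delta_f=\widehat\Delta-\wg(df,d\,\cdot\,)$. By the conformal change formulas
(see \cite[\S2]{M1}),
\begin{equation}\label{hess}
\wn df=\nabla df+2\,du\odot df-\wg(du,df)\,\wg ,
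\end{equation}
where $2\,du\odot df=du\otimes df+df\otimes du$, and \eqref{sol} is
equivalent to
\begin{equation}\label{main}
\ri+2k\tau^{-1}\nabla d\tau+\nabla df+2\,du\odot df=\gamma g,\qquad
\tau^2\gamma=\lambda-\Delta_fu .
\end{equation}
We write Hamilton's identity for gradient solitons as
\begin{equation}\label{ham}
\Delta_ff=-2\ell,\qquad \ell=\lambda f+\text{constant}.
\end{equation}

\begin{Remark}\label{anal}
In $\wg$-harmonic coordinates, $\wg$ and $f$ are real-analytic \cite{I}. If
$\omega$ is the K\"ahler form of $g$, then $\tau^{-3}\omega$ is a conformal
Killing form for $\wg$. It thus solves an overdetermined elliptic linear
system with analytic coefficients, so $\tau$ and $J$ are analytic too.
Identities may therefore be checked on any nonempty open set, and we do so
without comment. If $M$ is simply connected, local Killing fields \cite{N}
and local parallel tensors extend to $M$.
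\end{Remark}

\subsection{Complete solitons}\label{compl}
A complete gradient soliton with $\lambda\ge0$ has nonnegative scalar
curvature \cite{Ch}. For a complete shrinker this gives
$|df|^2\le2\lambda f+C$. Moreover, $f$ is then proper, with quadratic growth,
and volume grows at most polynomially \cite{CZ}. We set
$d\mathfrak m=e^{-f}dV_{\wg}$. On a complete shrinker, the first nonzero
eigenvalue of $-\Delta_f$ in $L^2(d\mathfrak m)$ is at least $\lambda$, and
equality forces a line to split off isometrically \cite{ChZ}.

Call a simply connected complete four-dimensional shrinker \emph{elementary}
if it is locally conformally flat or splits off a line. By \cite{Z} and the
classification in dimension three \cite{CCZ}, it is then one of $S^4$,
$\mathbb R^4$, $S^2\times\mathbb R^2$ and $S^3\times\mathbb R$.

\begin{Lemma}\label{shr}
Let $(M,\wg)$ be a simply connected complete shrinker, with $f$ nonconstant.
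\begin{enumerate}
\item[(a)] At a minimum point of $f$ we have $\widehat\Delta f=-2\ell>0$.
\item[(b)] The Hessian $\wn df$ lies in $L^2(d\mathfrak m)$.
\item[(c)] If $df$ vanishes at all points of a compact hypersurface, or of a
germ of a hypersurface through a minimum point, then a line splits off.
\end{enumerate}
\end{Lemma}

The spectral gap is used for a purpose similar to (c) in
\cite[Lemma 2.9]{DRT}.

\begin{proof}
If (a) failed, then $\ell\ge0$ would have a zero. Since
$\Delta_f\ell=-2\lambda\ell$, the strong maximum principle would make $f$
constant. Bochner's formula reads
$\frac12\Delta_f|df|^2=|\wn df|^2-\lambda|df|^2$. Integrating it against
cutoff functions of $f$ gives (b).

By (a), the critical set near any minimum point lies in a connected analytic
hypersurface. It either fills that hypersurface or is nowhere dense in it.
Hence a germ as in (c) continues to a compact hypersurface of critical points.
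A connected compact hypersurface separates $M$ into two parts $M_\pm$, and if
it consists of critical points, the same integration gives
\[
\int_{M_\pm}|\wn df|^2d\mathfrak m=\lambda\int_{M_\pm}|df|^2d\mathfrak m .
\]
Choose $C_\pm>0$ so that the function equal to $\pm C_\pm|df|$ on $M_\pm$ has
mean zero. By Kato's inequality its Rayleigh quotient is at most $\lambda$,
which proves (c).
\end{proof}

\section{The soliton equation and the K\"ahler condition}\label{kahl}

In this section $(g,\tau,f)$ is a soliton triple with $\tau$ and $f$
nonconstant, and we work where $df\ne0$.

\subsection{The $(2,0)$ part}
Put $\al=\pa u$ and $\vp=\pa f$. Let $\nabla'$ be the $(1,0)$ part of
$\nabla$, and let $A=\tau^{-1}\nabla'\pa\tau$. Thus $\tau$ is a Killing
potential exactly when $A=0$. Indices denote $\nabla$-derivatives in
holomorphic coordinates.

\begin{Lemma}\label{rank}
There is a complex function $\mu$ with $A=\mu\,\vp\otimes\vp$ and
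$\pa\mu\we\vp=0$. With $\chi=\al+k\mu\vp$, we have
\begin{equation}\label{20}
\nabla'\al=\mu\,\vp\otimes\vp-\al\otimes\al,\qquad
\nabla'\vp=-\chi\otimes\vp-\vp\otimes\chi .
\end{equation}
\end{Lemma}

\begin{proof}
As $\ri$ is Hermitian, \eqref{main} gives $f_{ij}=-2kA_{ij}-u_if_j-f_iu_j$,
while $u_{ij}=A_{ij}-u_iu_j$. On a K\"ahler manifold, $f_{ijl}$ and
$\tau_{ijl}$ are totally symmetric. Differentiating the formula for $f_{ij}$
and skew-symmetrizing in $j,l$ leaves $A_{ij}f_l=A_{il}f_j$. Hence
$A=\mu\,\vp\otimes\vp$, and \eqref{20} follows. The same operation applied to
$\tau_{ij}=\mu\tau f_if_j$ leaves $\mu_lf_j=\mu_jf_l$.
\end{proof}

For metrics conformal to a product of two surfaces with symmetry, this
degeneracy of $A$ corresponds to the Monge-Amp\`ere equation of \cite{FT}.

\subsection{The $(1,1)$ part}
For $(1,0)$-forms write $\ip\zeta{\zeta'}=\wg(\zeta,\bar\zeta')$, and set
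\begin{gather*}
a=\ip\al\al,\qquad b=\ip\vp\al,\qquad c=\ip\vp\vp=\tfrac12|df|^2,\\
T_{i\bar j}=\tau^{-1}\tau_{i\bar j},\qquad
P_{i\bar j}=f_{i\bar j}+u_if_{\bar j}+f_iu_{\bar j}.
\end{gather*}
Using $\wg$, we regard $T$ and $P$ as self-adjoint operators on
$(1,0)$-forms, with traces $t$ and $p$. By \eqref{hess}, the $(1,1)$ part of
$\wn df$ is $P-(b+\bar b)$, and its $(2,0)$ part is $-2kA$. In particular,
$\wg$ is Einstein if $\mu=0$ and $P$ is scalar. Equations \eqref{main} and
\eqref{ham} give $\ri_{i\bar j}=\gamma g_{i\bar j}-2kT_{i\bar j}-P_{i\bar j}$
and
\begin{equation}\label{tr}
\tau^2\gamma=\lambda-2K+G,\qquad p=m(b+\bar b)+c-\ell,
\end{equation}
where $K=t-ma$ and $G=2ka+b+\bar b$. From \eqref{20} we get
\begin{equation}\label{abc}
\begin{aligned}
\pa a&=T\al+\mu b\,\vp,&\qquad \pa b&=T\vp-(a+2k\mu b)\vp,\\
\pa\bar b&=P\al+(\mu c-a)\vp,& \pa c&=P\vp-(b+\bar b+2k\mu c)\vp .
\end{aligned}
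\end{equation}

Let $\beta=\tau^2\pa\gamma$. Since the Ricci form is closed,
\begin{equation}\label{bi}
(\vp+2k\al)\we T\zeta+\al\we P\zeta+\beta\we\zeta=0
\end{equation}
for every $(1,0)$-form $\zeta$. The trace of this identity is
\begin{equation}\label{bitr}
k\beta=(T-t)(\vp+2k\al)+(P-p)\al .
\end{equation}
There is a second expression for $\beta$. Let
$\Theta_i=\tau^{-1}\wg^{\,j\bar l}\tau_{ij\bar l}$ and
$\nu=\wg(\bar\pa\mu,\vp)$. Lemma \ref{rank} and the Ricci identity give,
respectively,
\begin{align*}
\Theta&=\mu(P\vp-c\al)+[\nu+\mu(p-b-\bar b)]\vp,\\
\pa t&=(t-\tau^2\gamma+2kT+P)\al+\Theta .
\end{align*}
Differentiating the first equation in \eqref{tr}, we now obtain
\begin{equation}\label{dg}
\beta=2(T-t)\al+T\vp-P\al-2\Theta+[\mu(2mb+c)-2a]\vp .
\end{equation}
Comparison with \eqref{bitr} yields
\begin{equation}\label{vec}
mP\al-(k-1)T\vp+2k\Theta=p\,\al+[t-2ka+k\mu(2mb+c)]\vp .
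\end{equation}
Finally, \eqref{abc} and \eqref{bitr} give
$\pa G=k\beta+(2kt+p)\al+(t-2a+\mu c)\vp$. Hence, by \eqref{tr},
\begin{equation}\label{dK}
\begin{split}
2\,\pa K={}&(k-1)(\beta+G\al+a\vp)\\
&+[(2k+4)K+c-\ell-2\lambda]\al+(K+\mu c)\vp .
\end{split}
\end{equation}

\subsection{Special K\"ahler-Ricci potentials}\label{skr}
A nonconstant Killing potential $x$ is a \emph{special K\"ahler-Ricci
potential} if, where $dx\ne0$, the operators $\nabla dx$ and $\ri$ act as
scalars on $\mathcal H=\{\nabla x,J\nabla x\}^\perp$. By
\cite[Theorem 18.1]{DM}, near such points
\begin{equation}\label{calabi}
g=\varrho(x)\,h+\frac{dx^2}{Q(x)}+Q(x)\,\theta^2,\qquad
d\theta=\varrho'\,\omega_h ,
\end{equation}
where $\varrho$ is affine and $(h,\omega_h)$ is a K\"ahler structure on a
base of complex dimension $m-1$. On $\mathcal H$, the eigenvalue of
$\nabla dx$ relative to $g$ is $Q\varrho'/(2\varrho)$, and $\ri$ differs from
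the Ricci tensor of $h$ by a function of $x$ times $h$.

Such potentials will arise when $\al\we\vp=0$. In that case we write
$\al=z\vp$. Differentiating this relation gives
\begin{equation}\label{dep}
\pa z=[z^2+\mu(1+2kz)]\vp,\qquad
\vp\we(T-zP)\zeta=0\ \text{ for all }\zeta .
\end{equation}
If $z$ is real, then $u$ and $z$ are locally functions of $f$. The first
equation excludes $1+2kz\equiv0$, so $\mu$ is a real function of $f$ as well,
and
\begin{equation}\label{depr}
T_{i\bar j}=zP_{i\bar j}+\mu(1+2kz)f_if_{\bar j}.
\end{equation}

\subsection{Dimension four}\label{four}
Let $k=1$. Then \eqref{vec} becomes
\begin{equation}\label{Pchi}
\begin{gathered}
P\chi=(\tfrac12p+\mu c)\chi+\Pi\vp,\\
2\Pi=K-2\nu+\mu(6b+2\bar b+c-3p-2\mu c).
\end{gathered}
\end{equation}
With $\Xi=\chi+\bar\chi$, equation \eqref{dK} reads
$2\,dK=(6K-\ell-2\lambda)du+K\,df+c\,\Xi$. Multiplying by
$\tau^{-3}e^{-f/2}$ and applying $d$ eliminates $K$:
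\begin{equation}\label{Xi}
c\,d\Xi+(dc-3c\,du-\tfrac12c\,df)\we\Xi=\tfrac12\ell\,du\we df .
\end{equation}
Here $d\Xi=d\mu\we\vp+d\bar\mu\we\bar\vp-(\mu-\bar\mu)H$, with
$H=\pa\bar\pa f$, is of type $(1,1)$.

Where $\al\we\vp\ne0$, let $L,D$ be the $(1,0)$ vector fields dual to
$\chi,\vp$, and put $q=Lc$. Thus $Lu=Df=1$, $Du=-\mu$ and $Lf=L\mu=0$. The two
fields commute, since $\pa\chi=\pa\vp=0$. By \eqref{abc}, \eqref{Pchi} and
$\operatorname{tr}P=p$,
\begin{equation}\label{Pphi}
P\vp=q\chi+(\tfrac12p-\mu c)\vp .
\end{equation}

\begin{Lemma}\label{LD}
If $n=4$ and $\al\we\vp\ne0$, then
\begin{gather}
Dc=(\tfrac12-3\mu)c-\tfrac12\ell,\qquad Dq=(\tfrac12-3\mu)q,\label{Dq}\\
2c\,d\Xi(D,\bar D)=\ell(\bar\mu-\mu),\qquad
L\bar\mu=(\mu-\bar\mu)H(L,\bar D),\label{Lmu}\\
c^2L\bar\mu=2c(\mu-\bar\mu)(q-c)-q(b-\bar b).\label{Y}
\end{gather}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] If $q$ vanishes identically, then $\wg$ is locally conformally
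flat. If in addition $\mu=0$, it is Einstein.
\item[(b)] If $q$ does not vanish identically and $\mu$ is real, then $\mu$
is locally a function of $f$, and $q$, $b$ and $\Pi$ are real.
\end{enumerate}
\end{Lemma}

\begin{proof}
Evaluating \eqref{Xi} on $(D,L)$ gives $Dc$, and applying $L$ gives $Dq$.
Evaluating it on $(D,\bar D)$, $(L,\bar D)$ and $(L,\bar L)$ gives \eqref{Lmu}
and
\begin{equation}\label{qq}
q-\bar q=c(\mu-\bar\mu)H(L,\bar L).
\end{equation}
By the definition of $P$,
\[
q=(P\vp)(L)=c+(b+\bar\mu c)H(L,\bar L)+cH(L,\bar D).
\]
Multiply this by $c(\mu-\bar\mu)$ and use \eqref{Lmu} and \eqref{qq}. We get
\[
c(\mu-\bar\mu)(q-c)=(b+\bar\mu c)(q-\bar q)+c^2L\bar\mu .
\]
As $\ip{P\vp}\vp$ is real, so is $q(\bar b+\mu c)-\mu c^2$. Using this to
eliminate $\bar q$, we obtain \eqref{Y}.

In (b), the first equation in \eqref{Lmu} says that $D\mu$ is real. Hence
$d\mu=(D\mu)\,df$ and $\nu=c\,D\mu$. By \eqref{qq} $q$ is real, and the reality
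of $\ip{P\vp}\vp$ then shows that $b$ is. So $\Pi$ is real too.

In (a), the eigenvalues of $P$ are $\frac12p\mp\mu c$, by \eqref{Pphi}. Thus
$\mu$ is real, and $\wn df+2\mu\,df\otimes df$ is a multiple of $\wg$. It
follows that $|df|$ is locally a function of $f$, and by \eqref{ham} so are
both eigenvalues of $\wn df$. Hence $\wg$ is locally a warped product over an
interval, whose fibers are the levels of $f$. By \eqref{sol} these are
Einstein three-manifolds, so they have constant curvature. This proves (a).
\end{proof}

\section{Killing potentials and Ricci solitons}\label{kill}

We keep the assumptions of \S\ref{kahl}, and suppose that $\tau$ is a Killing
potential. Thus $\mu$, $\nu$ and $\Theta$ vanish. By \eqref{20}, $\tau f$ is
also a Killing potential.

\subsection{Dependent differentials}

\begin{Proposition}\label{K1}
Suppose that $\al=z\vp$. If $z$ is real, the conclusions of Theorem
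\ref{A}{\rm(i)} hold. Otherwise, $\wg$ is Einstein.
\end{Proposition}

\begin{proof}
By \eqref{vec} and \eqref{dep}, $\vp$ is an eigenvector of $P$ and of $T$, and
$T=zP$ on $\vp^\perp$. Where $z$ is not real, self-adjointness gives $T=P=0$
on $\vp^\perp$. Then $\beta=0$ by \eqref{bitr}, and \eqref{dg} becomes
$t-zp=2a$. Hence $p=0$, so $P=0$ and $\wg$ is Einstein.

Let $z$ be real. Then $T=zP$ and $dz/df=z^2$. So $z$ is nonconstant and
$1/\tau$ is affine in $f$. If $p^\perp$ denotes the trace of $P$ on
$\vp^\perp$, then \eqref{dg} gives $\beta=-2z^2(p^\perp+c)\vp$. Now \eqref{bi}
says that $(1+kz)P=z(p^\perp+c)$ on $\vp^\perp$. Taking the trace, we find
that $P=zc$ and $T=a$ there.

It follows that $\tau$ is a special K\"ahler-Ricci potential, and that
\eqref{calabi} holds with $x=\varrho=\tau$. In this model $\wg$ is K\"ahler
for the complex structure equal to $J$ on $\mathcal H$ and to $-J$ on
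$\mathcal H^\perp$, with K\"ahler form $d(\theta/\tau)$. This is the duality
of \cite[\S5.2]{M1}. The critical set of $\tau$ has codimension at least two,
and the new structure extends across it by Remark \ref{anal}.
\end{proof}

\subsection{Independent differentials}
For a function $v$ with $\pa v\in\cV=\operatorname{span}(\al,\vp)$, we write
$\pa v=v_u\al+v_f\vp$. A real function $v$ depends locally only on $(u,f)$ if
and only if $\pa v$ has this form with real coefficients.

\begin{Proposition}\label{K2}
If $n\ge6$ and neither $\al\we\vp$ nor $\ell$ vanishes identically, then $\wg$
is Einstein.
\end{Proposition}

\begin{proof}
Let $N$ be a unit $(1,0)$ vector annihilated by $\cV$. Contracting \eqref{bi}
with $N$ gives
\[
\beta(N)\zeta-\zeta(N)\beta=(T\zeta)(N)\,(\vp+2k\al)+(P\zeta)(N)\,\al .
\]
With $\zeta=\al$ and $\zeta=\vp$ we get $(T\al)(N)=0$ and
$(P\al)(N)=(T\vp)(N)=\beta(N)$. So $\beta(N)=0$, by \eqref{dg}. The displayed
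identity now shows that $T$ and $P$ preserve $\cV$, that they act on
$\cV^\perp$ as real scalars $t_0$ and $p_0$, and that
$\beta=-t_0(\vp+2k\al)-p_0\al$.

Thus $\gamma$, $t_0$ and $p_0$ are functions of $(u,f)$. By \eqref{dK} so is
$K$, and by \eqref{tr} so is $G$. Since $k>1$, the two coefficients in
\eqref{dK} show the same for $a$ and $c$, and hence for $b+\bar b$.

Suppose that $b$ is not real. As $\ip{T\al}\al$ and $\ip{P\vp}\vp$ are real,
\eqref{abc} gives $T\al=t_1\al$ and $P\vp=p_1\vp$. Let $t_2,p_2$ be the other
eigenvalues on $\cV$. The form
\[
T\vp+P\al=[p_2+(t_1-t_2)b/a]\,\al+[t_2+(p_1-p_2)\bar b/c]\,\vp
\]
equals $\pa(b+\bar b)+2a\vp$, so its coefficients are real. Hence $t_1=t_2$
and $p_1=p_2$. Then \eqref{bi} gives $p_1=p_0$, and $\wg$ is Einstein.

Let $b$ be real, so that $T\vp=P\al$. Put $w=t_0+\frac12p_0$. Equations
\eqref{dg} and \eqref{vec} determine $T\al$ and $T\vp$. Taking traces, we find
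that $t=2ka+2w$ and
\begin{equation}\label{mat}
\begin{aligned}
T\al&=[2ka+w-(k-1)t_0]\al+(a-\tfrac12t_0)\vp,\\
T\vp=P\al&=\tfrac12p\,\al+w\vp,\\
P\vp&=c_u\al+[\tfrac12p-(k-1)p_0]\vp .
\end{aligned}
\end{equation}
The relation $\ip{T\al}\vp=\ip\al{T\vp}$ becomes
\begin{equation}\label{sa}
(a-t_0)[2(k-1)b+c]+a\ell=0 .
\end{equation}
Inserting $K=(k-1)a+2w$ in \eqref{dK}, and using $\gamma_{uf}=\gamma_{fu}$, we
obtain
\begin{gather*}
2w_f=w,\qquad 4w_u=12w+4(k-1)a+p-4b-2\lambda,\\
(t_0)_u=2t_0+w+2(k-1)(t_0)_f .
\end{gather*}
Since $b_u=\frac12p$ and $b_f=w-a$, the function $v=p_0-b$ satisfies
\begin{equation}\label{v1}
v_f=a-2(t_0)_f,\qquad v_u-2(k-1)v_f=2v-\lambda .
\end{equation}

Define $X=\xi\al+\eta\vp$, with $\xi,\eta$ real, by $\ip X\al=t_0$ and
$\ip X\vp=p_0$. Then $(\nabla_N\bar\zeta)(\bar N)=\ip X\zeta$ for
$\zeta=\al,\vp$. The tensors $T-t_0\wg$ and $P-p_0\wg$ are sections of
$\cV\otimes\overline\cV$. Also, $\tau T$ and $\tau(P+fT)$ are the complex
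Hessians of $\tau$ and $\tau f$, so their $\nabla'$-derivatives are symmetric
in the two holomorphic slots. Evaluating this symmetry on
$(N,\bar N,\,\cdot\,)$ gives
\begin{equation}\label{t0}
\pa t_0=t_0\al+(T-t_0)X,\qquad \pa p_0=p_0\al-t_0\vp+(P-p_0)X .
\end{equation}
With \eqref{mat}, these turn the equation $2w_f=w$ into
\begin{equation}\label{v2}
[\xi-2(k-1)\eta]\,v=\eta\,\ell .
\end{equation}
Differentiating the definition of $X$ and comparing with \eqref{t0} gives
$\nabla'X=-X\otimes X$. By \eqref{20}, this means that $\pa\xi=(1-\xi)X$ and
$\pa\eta=\eta(\al-X)$.

If $\eta\ne0$, then $\pa(\xi/\eta)=\vp$, and \eqref{v2} gives $v=\ell/(f-f_0)$
for a constant $f_0$. Such a function solves the second equation in \eqref{v1}
only if $\ell=0$. Hence $\eta=0$.

If $\xi\ne0$, then $v=0$ and $t_0=\xi a$. Thus $a=2(t_0)_f=(2\xi-\xi^2)a$, so
$\xi=1$, and \eqref{sa} again gives $\ell=0$. Hence $X=0$, and $t_0=p_0=w=0$.

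By \eqref{mat} and self-adjointness, $P=\frac12p$ on $\cV$, and $c_u=0$. Then
\eqref{sa} gives $0=b_u=\frac12p$. So $P=0$, and $\wg$ is Einstein.
\end{proof}

\begin{Proposition}\label{K3}
If $n=4$ and $\al\we\vp$ does not vanish identically, then $\wg$ is Einstein
or locally K\"ahler.
\end{Proposition}

\begin{proof}
By Lemma \ref{LD} we may assume that $b$ and $q$ are real. Then
$T\vp=P\al=\frac12(p\al+K\vp)$, so that $a_u=2a+\frac12K$. Also
$c_f=\frac12p-2b$. The self-adjointness of $P$ and $T$ gives $2ac_u=Kc$ and
$ca_f=ac_f$. Hence $\pa\log(a/c)=2\al$, and after rescaling $g$ and $\tau$ by
constants we have $|d(1/\tau)|=|df|$. Consequently $\pa x$ and $\pa y$ are
orthogonal, where $x=f+1/\tau$ and $y=f-1/\tau$.

The Killing potentials $\tau$ and $\tau f$ Poisson commute, as $b$ is real.
So there are local angle coordinates $s_1,s_2$ with
$\omega=d\tau\we ds_1+d(\tau f)\we ds_2$, for which the forms $Jds_i$ are
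closed combinations of $dx$ and $dy$. Thus
\[
2\tau^{-2}\omega=dy\we(ds_1+x\,ds_2)-dx\we(ds_1+y\,ds_2).
\]
By orthogonality, there are functions $F_1,F_2$ with
\[
J(ds_1+y\,ds_2)=(x-y)F_1\,dx,\qquad J(ds_1+x\,ds_2)=(x-y)F_2\,dy .
\]
The forms $Jds_1=xF_1dx-yF_2dy$ and $Jds_2=F_2dy-F_1dx$ are closed exactly
when $F_1=F_1(x)$ and $F_2=F_2(y)$. Changing the sign of $F_1$ therefore
produces another integrable orthogonal complex structure. Its fundamental form
for $\wg$ is $\frac12[d(x+y)\we ds_1+d(xy)\we ds_2]$, which is closed.
\end{proof}

The two K\"ahler structures in this proof form an ambitoric pair in the sense
of \cite{ACG}, with $\wg$ orthotoric.

\section{Associated differential equations}\label{odes}

\subsection{The equations}\label{setting}
The notation of this section is independent of that of
\S\S\ref{kahl}--\ref{kill}. We consider a complete four-dimensional shrinker of
cohomogeneity one, whose principal part is
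\begin{equation}\label{U2}
\wg=d\rho^2+E(\rho)^2\theta^2+F(\rho)^2h,\qquad d\theta=2\omega_h,\qquad
0<\rho<\rho_+ .
\end{equation}
Here $h$ has curvature $4$ on $S^2$, and $\theta^2+h$ is the round metric on
$S^3/\mathbb Z_d$. We assume that $f=f(\rho)$ and $\dot f>0$, where a dot
stands for $d/d\rho$. We also assume that the left end, and the right end if
$\rho_+<\infty$, is of one of two types. At a \emph{bolt}, $E=0$,
$|\dot E|=d$ and $F>0$. At a \emph{nut}, $E=F=0$, $|\dot E|=|\dot F|=1$ and
$d=1$.

\begin{Proposition}\label{ode}
Such a shrinker is K\"ahler or locally conformally flat.
\end{Proposition}

For $\rho_+=\infty$ this is due to Dung, Ribeiro and Tran \cite{DRT}. We use
their quantities $S,B,\vt$ and their estimate at an infinite end. They also
proved, in that case, the bounds $\vt\le1$ and $B\le1$ and the equality $d=1$,
and \S\ref{onebolt} follows their plan of first delaying a zero of $1+\vt$.
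Our arguments cover compact and noncompact manifolds together.

With $x=\dot E/E$, $y=\dot F/F$, $\epsilon=E/F^2$ and $N=x+2y-\dot f$,
equation \eqref{sol} is the standard system (see \cite[(2.6)]{DRT})
\begin{equation}\label{sys}
\begin{gathered}
\dot x+Nx=2\epsilon^2-\lambda,\qquad \dot y+Ny=4F^{-2}-2\epsilon^2-\lambda,\\
\dot N=-\lambda-x^2-2y^2 .
\end{gathered}
\end{equation}
Let a prime stand for $d/ds$, where $ds=2\epsilon\,d\rho$, and set
\[
S=E^2/F^2,\qquad \vt=y/\epsilon,\qquad \Gamma=f'-\vt .
\]
At a bolt, $s$ is finite, these three functions are smooth, and $|S'|=d$. At a
nut, $s$ is infinite and $|\vt|\to1$. The metric is K\"ahler if
$\vt\equiv\pm1$, and locally conformally flat if $S\equiv1$.

Subtracting the first equation of \eqref{sys} from the other two gives
\begin{equation}\label{SG}
S''=\Gamma S'-2(1-S),\qquad \Gamma'=\vt\Gamma+\tfrac12(1+\vt^2).
\end{equation}
The second equation of \eqref{sys} says that
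$\frac12\lambda F^2=2-S-(S\vt)'+S\vt\Gamma$. Since $(F^2)'=\vt F^2$, its
derivative is
\begin{equation}\label{th}
\vt''=(f'-2S'/S)\vt'+\tfrac12(\vt^2-1)(\vt+2S'/S).
\end{equation}
In terms of $Z=\frac12(\vt^2-1)-\vt'$ and $W=S^2F^2e^{-f}$, this reads
\begin{equation}\label{WZ}
(WZ)'=\tfrac12Wf'(1-\vt^2).
\end{equation}
Finally, let $\Omega=EF^2e^{-f}$ and $U=\Omega(x-y)=F^2e^{-f}S'$. Then
\begin{equation}\label{U}
4WZ=E\Omega(x\dot f-\ddot f),\qquad \dot U=4\Omega F^{-2}(S-1).
\end{equation}

\subsection{A priori bounds}

\begin{Lemma}\label{ends}
At each end, $\liminf|WZ|=0$. At an end which is not a bolt, also
$\liminf|U|=0$. At finite ends these are limits.
\end{Lemma}

\begin{proof}
At finite ends this follows from smoothness. Let $\rho_+=\infty$. By
\S\ref{compl}, $\dot f\le\lambda\rho+C$. Put $v=-N-\lambda\rho-C$. Then
$x+2y\le-v$ and $\dot v=x^2+2y^2$, so $\dot v\ge v^2/3$ wherever $v>0$. As $v$
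does not blow up, $v\le0$. Hence $x$ and $y$ are square integrable at infinity,
$N=-\lambda\rho+O(1)$, and $\log E=O(\sqrt\rho)$. Since $\dot\Omega=N\Omega$
and $\ddot f=-N\dot f-2\ell=O(\rho^2)$, both claims follow.
\end{proof}

\begin{Lemma}\label{bounds}
Suppose that $\wg$ is neither K\"ahler nor locally conformally flat. Then, on
the open interval:
\begin{enumerate}
\item[(a)] $\vt\le1$ everywhere, and $\vt<-1$ somewhere.
\item[(b)] $1+\Gamma>0$ and $\Gamma'\le1+\Gamma$. The inequality $\Gamma>1$
holds somewhere, and once it holds it persists to the right.
\item[(c)] $S<1$ and $U$ is strictly decreasing. If the right end is not a
bolt, then $S'>0$ everywhere and $s\to\infty$ at that end.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) At the left endpoint of a component of $\{\vt>1\}$ we have $WZ\le0$. By
\eqref{WZ}, $WZ$ is negative and decreasing on the component, so $\vt'>0$
there. The component therefore reaches the right end, contrary to Lemma
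\ref{ends}. If $|\vt|\le1$ everywhere, then \eqref{WZ} and Lemma \ref{ends}
give $\vt^2\equiv1$.

(b) This follows from (a), $f'>0$, and the identities
\begin{align*}
1+\Gamma-\Gamma'&=(1-\vt)\bigl[f'+\tfrac12(1-\vt)\bigr],\\
(\Gamma-1)'&=\vt(\Gamma-1)+\tfrac12(1+\vt)^2 .
\end{align*}

(c) At the left end $S\le1$. If $S>1$ somewhere, there is thus a point where
$S>1$ and $U>0$. By \eqref{U}, both functions increase from then on. This
contradicts $\liminf U\le0$ at the right end. So $S\le1$, and $S<1$ by
uniqueness for the first equation in \eqref{SG}. Hence $U$ decreases strictly.
If the right end is not a bolt, then $U>0$ by Lemma \ref{ends}. At an infinite
end, $\dot F=\vt\sqrt S\le1$, so $\epsilon=\sqrt S/F$ is not integrable.
\end{proof}

We prove Proposition \ref{ode} by deriving a contradiction from the conclusions
of this lemma. The function $B=S'/(1-S)$ satisfies $B'=B^2+\Gamma B-2$, that
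is,
\begin{equation}\label{Beq}
B'=B(\Gamma+1)+(B-2)(B+1)=B(\Gamma-1)+(B+2)(B-1).
\end{equation}
If $d\ge2$, the left end is a bolt, where $B=d$. Then $B>2$ afterwards, so the
right end is not a bolt and $s\to\infty$. But \eqref{Beq} makes $B$ blow up at
a finite value of $s$. Hence $d=1$.

\subsection{The case of a bolt at the right end}
Here $B=-1$ at the right end, and $B<0$ precisely on a final interval. On that
interval \eqref{Beq} is a linear equation for $1+B$, with the negative forcing
term $B(\Gamma+1)$. It follows that $B>-1$ at all interior points.

If the left end is a nut, then $B<0$ throughout, and $(1+B)'<-2(1+B)$. So
$1+B\to\infty$ as $s\to-\infty$, which is absurd.

If the left end is a bolt, then $\int B\,ds=\int BB'\,ds=0$, because $S=0$ and
$B^2=1$ at both ends. Hence $\int B^2(\Gamma+B)\,ds=0$, and $\Gamma+B\le0$ at
some interior point. By Lemma \ref{bounds}(b),
\[
(\Gamma+B)'\le(1+B)(\Gamma+B-1).
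\]
Thus $\Gamma+B$ decreases from that point on, and $\Gamma<1$ at the right end.
This contradicts Lemma \ref{bounds}(b).

\subsection{The remaining case}\label{onebolt}
Now $U$ is positive and decreasing, so the left end is a bolt. We may take
$s\in[0,\infty)$, with $B>0$ and $B(0)=1$.

If $B(s_0)>1$ for some $s_0$, the last expression in \eqref{Beq} shows that
$\Gamma>1$ at some earlier point, and hence on $[s_0,\infty)$. Then $B$ blows
up. So $B\le1$, and $\Gamma(0)-1=B'(0)\le0$. By Lemma \ref{bounds}(b),
\begin{equation}\label{Gb}
1+\Gamma\le2e^s .
\end{equation}
Next, $Y=B(\Gamma+\frac53)-2$ satisfies
\[
B'=Y+B^2-\tfrac53B,\qquad Y'\le(1+\Gamma+B)Y+\tfrac43(B-1).
\]
If $Y$ were negative at some point, it would decrease from there on, and $B$
would reach zero. So $Y\ge0$, which means that $S''+\frac53S'\ge0$. Therefore
\begin{equation}\label{Sb}
S\ge\tfrac35\bigl(1-e^{-5s/3}\bigr).
\end{equation}

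By Lemma \ref{shr}(a), $f'(0)>0$, so $\vt(0)>-1$. Let $s_1$ be the first zero
of $1+\vt$. By \eqref{WZ}, the function $R=Z/(1+\vt)$ vanishes at $0$, is
nonnegative on $[0,s_1)$, and tends to infinity at $s_1$. With
$\kappa=\frac12(1-\vt)\in[0,1]$, we have
\begin{align*}
R'&=R^2+(\Gamma+\kappa-2S'/S)R+\kappa(1+\Gamma-2\kappa)\\
&\le R^2+2e^sR+\tfrac12e^{2s},
\end{align*}
by \eqref{Gb}. So $r=e^{-s}R$ satisfies $r'\le e^s(r^2+2r+\frac12)$, and
\[
e^{s_1}-1\ge\int_0^\infty\frac{dr}{r^2+2r+\frac12}
=\sqrt2\,\log(1+\sqrt2)>\frac65 .
\]
Since $(11/5)^5>(7/2)^3$, inequality \eqref{Sb} gives
\begin{equation}\label{37}
S>\tfrac37\quad\text{and}\quad S'/S\le(1-S)/S<\tfrac43\qquad
\text{for }s\ge s_1 .
\end{equation}

Put $\xi=-1-\vt$, so that $\xi(s_1)=0$ and $\xi'(s_1)=Z(s_1)>0$. Suppose that
$\xi'$ has a first zero $s_2>s_1$. On $[s_1,s_2]$, by \eqref{th} and
\eqref{37},
\begin{align*}
\xi''&=(f'-2S'/S)\xi'+\xi(1+\tfrac12\xi)(1+\xi-2S'/S)\\
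&\ge\xi-2(S'/S)(\xi'+\xi).
\end{align*}
At $s_2$ this forces $S'/S\ge\frac12$, so $S(s_2)\le\frac23$. It also shows
that $e^{-s}S^2(\xi'+\xi)$ is nondecreasing. Hence
\[
(e^s\xi)'\le e^{2s-s_2}\,\xi(s_2)\,S(s_2)^2/S(s)^2\qquad\text{on }[s_1,s_2].
\]
By \eqref{37}, $S(s_2)/S(s)\le\min\{e^{4(s_2-s)/3},14/9\}$. Integration yields
\[
1\le\int_0^\infty e^{-2r}\min\{e^{4r/3},14/9\}^2\,dr
=2\sqrt{14/9}-\tfrac32 ,
\]
which is false, as $14/9<25/16$.

Thus $\xi$ increases on $[s_1,\infty)$. This is impossible if the right end is
a nut, where $\xi\to0$. It is also impossible if $\rho_+=\infty$, since then
$\dot F=\vt\sqrt S<-\sqrt{3/7}$ for all large $\rho$. Proposition \ref{ode} is
proved.\qed

\section{Geometry of conformally K\"ahler shrinkers}\label{geom}

In this section $(g,\tau,f)$ is a soliton triple on a simply connected
four-manifold, $\wg$ is a complete shrinker, and $\tau$ and $f$ are
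nonconstant. We return to the notation of \S\ref{kahl}.

\subsection{Dependent differentials}

\begin{Proposition}\label{G1}
If $\al\we\vp=0$, then $\wg$ is K\"ahler or elementary.
\end{Proposition}

We first exclude warped products over a surface. Related rigidity statements
for these appear in \cite{Ca,IKMS}. The argument below needs no curvature
bound.

\begin{Lemma}\label{warp}
If $\al\we\vp=0$, then $T$ and $P$ do not both vanish identically on
$\vp^\perp$.
\end{Lemma}

\begin{proof}
Suppose that they do. By \eqref{bitr}, $\gamma$ is constant. So \eqref{dg} and
\eqref{abc} give
\[
2\Theta=\pa(b-\bar b)+(6\mu b+2\mu c-2a)\vp .
\]
For $(1,0)$-forms let
$\delta\zeta=\wg^{\,i\bar j}\nabla_{\bar j}\zeta_i-\ip\zeta\vp$. Since
$dV_g=\tau^4dV_{\wg}$, we have $\int\tau^2\,\delta\zeta\,d\mathfrak m=0$ for
compactly supported $\zeta$. The form $\mu c\,\vp$ is a contraction of $A$ with
$\bar\vp$, so it is smooth on $M$. By \eqref{20},
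\[
\delta(\mu c\,\vp)=\ip\Theta\vp-2|\mu c|^2-\mu bc-\mu c^2 .
\]
Moreover,
$\operatorname{Re}\delta((b-\bar b)\vp)=-\operatorname{Re}\ip{\pa(b-\bar b)}\vp$,
because $\delta\vp$ is real. As $ac=|b|^2$, these formulas combine to give
\begin{equation}\label{div}
\operatorname{Re}\delta\bigl([\mu c+\tfrac12(b-\bar b)]\vp\bigr)
=-|\mu c|^2-|\mu c-\bar b|^2 .
\end{equation}
Let $\psi$ be a compactly supported function of $f$. Integrating \eqref{div}
against $\psi^2\tau^2d\mathfrak m$ and using Young's inequality, we get
\begin{equation}\label{cac}
\int\psi^2\bigl(\tfrac12|\mu c|^2+|\mu c-\bar b|^2\bigr)\tau^2d\mathfrak m
\le2\int(\psi')^2c^2\tau^2d\mathfrak m .
\end{equation}

To control the right hand side, test the second equation in \eqref{main} with
any such $\psi$:
\[
\gamma\int\psi\,\tau^2d\mathfrak m
=\int[\lambda\psi+(b+\bar b)\psi']\,d\mathfrak m .
\]
Here $-(b+\bar b)$ is an eigenvalue of $\wn df$, so it lies in
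$L^2(d\mathfrak m)$ by Lemma \ref{shr}(b). Let $\psi_R$ be a standard cutoff
function of $f/R$, and let $R\to\infty$. The choice $\psi=\psi_R$ shows that
$\gamma>0$ and $\int\tau^2d\mathfrak m<\infty$. The choice $\psi=f^2\psi_R$ then
shows that $\int f^2\tau^2d\mathfrak m<\infty$. Hence
$\int c^2\tau^2d\mathfrak m<\infty$, and \eqref{cac} with $\psi=\psi_R$ gives
$\mu c=b=0$. Thus $\al=0$, although $\tau$ is nonconstant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{G1}]
Write $\al=z\vp$, so that $\chi=(z+\mu)\vp$. Suppose first that $\chi$ vanishes
identically. Then $du\we df=0$ by \eqref{Xi}, so $z=-\mu$ is real, and
$\nu=(z+z^2)c$ by \eqref{dep}. The trace of \eqref{depr} gives $K=-z\ell$,
whereas $\Pi=0$ in \eqref{Pchi} gives $K=3z\ell$. This is impossible, as
neither $z$ nor $\ell$ vanishes identically.

Hence $\vp$ is an eigenvector of $P$, by \eqref{Pchi}. Let $p_0$ be the other
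eigenvalue. By \eqref{dep}, $T=zp_0$ on $\vp^\perp$. Lemma \ref{warp} shows that
$p_0$ does not vanish identically, and so $z$ is real. Then $\mu$ is a real
function of $f$. By \eqref{abc}, \eqref{tr} and \eqref{depr}, so are $c$,
$\gamma$ and all eigenvalues of $P$ and $T$.

Let $x(f)$ be a nonconstant local solution of $x''=2(z+\mu)x'$. By \eqref{20}
it is a Killing potential, and hence a special K\"ahler-Ricci potential. In
\eqref{calabi}, $\varrho'\ne0$ because $p_0\ne0$. Also, $h$ has constant
curvature, because the eigenvalues of $\ri$ depend only on $x$.

The local Killing fields of $h$ lift and generate, together with the fiber
direction, a four-dimensional Lie algebra of fields preserving $\wg$, $J$ and
$f$. These fields extend to $M$ by Remark \ref{anal}. As in
\cite[Proposition 2.3]{DRT}, the closure $\mathsf G$ of the group they generate
is compact, since $f$ is proper. Its isotropy group at a regular point of $f$
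embeds in $U(1)$. So $\mathsf G$ has dimension four and cohomogeneity one.
Compactness forces the curvature of $h$ to be positive. Thus $\mathsf G$ has Lie
algebra $\mathfrak u(2)$, and the principal part of $M$ has the form \eqref{U2}.

As $M$ is simply connected, the orbit space is an interval and there are no
exceptional orbits. A singular isotropy group acts faithfully on the tangent
space $\mathbb C^2$, and has dimension at least two. Its orbit is therefore a
point, or a complex projective line fixed pointwise by the central circle. In
other words, it is a nut or a bolt. By Lemma \ref{shr}(c), either $\wg$ is
elementary or $\dot f$ has no zeros. In the latter case $f$ attains its minimum
on a singular orbit, and Proposition \ref{ode} applies.
\end{proof}

\subsection{Germs at a minimum of $f$}\label{germs}
Fix a minimum point $o$ of $f$, and holomorphic coordinates $z_1,z_2$ centered
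there. The complex-valued real-analytic germs at $o$ form the unique
factorization domain $\cO=\mathbb C\{z_1,z_2,\bar z_1,\bar z_2\}$. By Lemma
\ref{shr}(a), $\ell$ is a unit of $\cO$.

Let $\pi$ be a prime of $\cO$. A quotient of germs is \emph{regular} at $\pi$ if
it has a denominator prime to $\pi$. A tensor is regular if its components are.
From now on, $\equiv$ denotes congruence modulo $\pi$ in the ring of regular
quotients. We need two simple facts.

\begin{enumerate}
\item[(F1)] Let $X$ be a regular vector field, and suppose that $c\equiv0$ and
$Xc\not\equiv0$. If $v\equiv0$ and $Xv=wv$ with $w$ regular, then $v=0$.
\item[(F2)] If $0\ne v\in\cO$ and $\pa v=v\zeta$ for an analytic form $\zeta$,
then each prime factor of $v$ is antiholomorphic, up to a unit.
\end{enumerate}
In (F1), $X\pi\not\equiv0$, so $X$ lowers by exactly one any positive finite
order of vanishing at $\pi$. In (F2), each prime factor satisfies an equation of
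the same form as $v$. Integrating it in $z$, with $\bar z$ fixed, shows that the
factor is a unit times its restriction to $z=0$.

\subsection{Independent differentials}

\begin{Proposition}\label{G2}
If $\al\we\vp$ does not vanish identically, then $\wg$ is elementary or $\tau$
is a Killing potential.
\end{Proposition}

\begin{proof}
By Lemma \ref{LD}(a), we may assume that $q\ne0$ as a quotient of germs. Write
$\al\we\vp=\sigma\,dz_1\we dz_2$. At a prime $\pi$ which does not divide
$\sigma$, some component of $\vp$ is prime to $\pi$, and so $\mu$, $L$ and $D$
are regular. If $\pi$ also divides $c$, then $Dc\equiv-\ell/2\not\equiv0$. Thus
\eqref{Dq} and (F1) give
\begin{equation}\label{key}
q\not\equiv0\quad\text{whenever $\pi$ divides $c$ but not $\sigma$.}
\end{equation}
Let $\kappa$ be a greatest common divisor of the two components of $\vp$.

\smallskip\noindent
\emph{Case 1: $\kappa$ is not a unit.} Write $\vp=\kappa\vp_0$ and
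$\sigma=\kappa\sigma_0$. As the Hessian of $f$ at $o$ is nonzero, so are
$d\kappa(o)$ and $\vp_0(o)$. Hence $\kappa$ is prime, $\mu\kappa^2\in\cO$, and
$c$ is a unit times $\kappa\bar\kappa$. If $\bar\kappa$ is a unit times
$\kappa$, then $\kappa=0$ defines a real hypersurface of critical points, and
$\wg$ is elementary by Lemma \ref{shr}(c). We assume that $\kappa$ and
$\bar\kappa$ are coprime, and derive a contradiction.

Suppose first that $\kappa$ does not divide $\sigma_0$, and take $\pi=\kappa$.
Then $L$ and $\bar\mu$ are regular, and $b\equiv0$. Since $\vp_0(L)=0$, we have
$H(L,\,\cdot\,)\equiv0$. By the definition of $P$, it follows that
$(P\al)(L)\equiv\bar b$, and that $q-c=(P\vp)(L)-c$ is divisible by $\kappa^2$.
In particular $q/c\equiv1$. Dividing \eqref{Y} by $c$ now gives
\[
2\mu(q-c)\equiv-\bar b .
\]
On the other hand, \eqref{Pchi} evaluated on $L$ says that
$2(P\al)(L)+2\mu(q-c)=p$. So $p\equiv\bar b$, and \eqref{tr} gives
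$\ell\equiv\bar b$. This is impossible: $\bar b(o)=0$, so $\ell-\bar b$ is a
unit.

Suppose next that $\kappa$ divides $\sigma_0$. By \eqref{20},
$\nabla'\vp_0=-\vp_0\otimes\al+\zeta\otimes\vp_0$ for an analytic form $\zeta$.
Hence
\[
\nabla'(\al\we\vp_0)=(\zeta-\al)\otimes(\al\we\vp_0),
\]
and (F2) applies to $\sigma_0$. We may therefore choose $\kappa$ and the
coordinates so that $\kappa=\bar z_1$, and then $z_1$ does not divide $\sigma$.
Take $\pi=z_1$. Now $\bar z_1$ divides $\pa f$ and $z_1$ divides $\bar\pa f$. So
the series obtained from $f$ by setting $z_1=0$ depends on $z_2$ alone, and its
derivative vanishes. Thus $f-f(o)=z_1v$ with $v\in\cO$. Here $v\not\equiv0$,
since $z_1$ does not divide $\vp$. From $Lf=0$ we get $Lz_1\equiv0$, and so
$q=Lc\equiv0$. This contradicts \eqref{key}.

\smallskip\noindent
\emph{Case 2: $\kappa$ is a unit.} Then $\mu$ is regular at every prime, so
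$\mu\in\cO$. We will show that $\mu=0$.

We claim that $c$ and $\sigma$ are coprime. By \eqref{20},
$\nabla'(\al\we\vp)=-2\chi\otimes(\al\we\vp)$. So, by (F2), a common prime
factor could be taken to be $\bar v$, with $v$ holomorphic. Then $c$, and hence
$\vp$, would vanish at all points of the curve $v=0$ in $M$. By \eqref{20}, so
would all iterated $z$-derivatives of the components of $\vp$. Viewed as series
in the independent variables $z,\bar z$, these components would then vanish
wherever $\bar v=0$. They would thus be divisible by $\bar v$, contrary to the
assumption on $\kappa$. This proves the claim. Since $c$ is real, it is also
coprime to $\bar\sigma$.

As $c(o)=0$, we may fix a prime factor $\pi$ of $c$. Then $L$, $D$ and their
conjugates are regular, and $Lc=q\not\equiv0$ by \eqref{key}. The first equation
in \eqref{Lmu} gives $\mu-\bar\mu\equiv0$. The second gives
\[
L(\mu-\bar\mu)=-H(L,\bar D)(\mu-\bar\mu).
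\]
By (F1), $\mu$ is real. By Lemma \ref{LD}(b), $q$, $b$ and $\Pi$ are real, and
$\nu=c\,D\mu\equiv0$. The relation $\pa b=\pa\bar b$ becomes
\begin{equation}\label{Tphi}
T\vp=P\chi-\mu P\vp+\mu(c+2b)\vp .
\end{equation}

The matrices of $T$ and $P$ in the basis $\chi,\vp$ are regular. By \eqref{Pchi}
and \eqref{Pphi}, the relation $\ip{P\vp}\chi=\ip\vp{P\chi}$ gives
$q\ip\chi\chi\equiv0$. Hence
\[
a+2\mu b\equiv\ip\chi\chi\equiv0 .
\]
The Gram determinant of $\chi,\vp$ is a unit times $\sigma\bar\sigma$, so
$\ip\chi\vp\not\equiv0$. The diagonal entries of $T$ are real, by \eqref{Tphi}
and the reality of $t$. The relation $\ip{T\chi}\vp=\ip\chi{T\vp}$ now shows
that they are congruent. Each is therefore congruent to
\[
\tfrac12t=\tfrac12K+a\equiv\tfrac12K-2\mu b .
\]
On the other hand, $p\equiv4b-\ell$ and $2\Pi\equiv K+8\mu b-3\mu p$. So the
coefficient of $\vp$ in \eqref{Tphi} is congruent to
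\[
\Pi-\tfrac12\mu p+2\mu b\equiv\tfrac12K-2\mu b+2\mu\ell .
\]
Comparing the two expressions, we find that $\mu\equiv0$. Since $L\mu=0$, (F1)
gives $\mu=0$. Thus $\tau$ is a Killing potential.
\end{proof}

\section{Proofs of Theorems A and B}\label{proofs}

\begin{proof}[Proof of Theorem \ref{A}]
Part (i) is the case of Proposition \ref{K1} in which $z$ is real. Part (iii)
follows from Propositions \ref{K1} and \ref{K3}.

Part (ii) follows from Propositions \ref{K1} and \ref{K2}, once we know that
$\ell$ does not vanish identically. This is clear if $\lambda\ne0$. If
$\lambda=\ell=0$, then \eqref{sol} and \eqref{ham} show that $\wg$ has scalar
curvature $-|df|^2$. For a complete metric with $f$ nonconstant, this is
excluded by \S\ref{compl}.
\end{proof}

\begin{Remark}
If $f=1/\tau$, the $(2,0)$ part of \eqref{main} reads $(2k-1/\tau)A=0$. So
$\tau$ is a Killing potential, and Theorem \ref{A}(i) applies. The function
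$\tau$ of \cite{M1} may change sign. One then works with $|\tau|$ on each
component of $\{\tau\ne0\}$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{B}]
Pass to the universal cover. If $f$ is constant then $\wg$ is Einstein, and if
$\tau$ is constant then $\wg$ is K\"ahler. Otherwise, Propositions \ref{G1} and
\ref{G2} show that $\wg$ is K\"ahler or elementary, or that $\tau$ is a Killing
potential. In the last case $\wg$ is Einstein or K\"ahler, by Theorem
\ref{A}(iii) and Remark \ref{anal}. Each elementary shrinker other than
$S^3\times\mathbb R$ is Einstein or K\"ahler.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The complete K\"ahler shrinkers of complex dimension two are exactly the
K\"ahler entries of the list; see \cite{BCCD,LW} and the references there. A
complete Einstein shrinker is flat or compact. A compact Einstein Hermitian
surface is K\"ahler-Einstein, or homothetic to the Page or Chen-LeBrun-Weber
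metric, and these two metrics are conformally K\"ahler \cite{L}. Finally,
$S^3\times\mathbb R$ is conformal to $\mathbb C^2\smallsetminus\{0\}$. The
corollary now follows from Theorem \ref{B}.
\end{proof}

\begin{thebibliography}{BCCD}

\bibitem[ACG]{ACG} V. Apostolov, D. M. J. Calderbank and P. Gauduchon,
\emph{Ambitoric geometry I: Einstein metrics and extremal ambik\"ahler
structures}, J. Reine Angew. Math. \textbf{721} (2016).

\bibitem[BCCD]{BCCD} R. H. Bamler, C. Cifarelli, R. J. Conlon and A. Deruelle,
\emph{A new complete two-dimensional shrinking gradient K\"ahler-Ricci
soliton}, Geom. Funct. Anal. \textbf{34} (2024).

\bibitem[BW]{BW} T. Buttsworth and H. Wood, \emph{A compact non-K\"ahler
shrinking Ricci soliton}, arXiv:2611.20552.

\bibitem[CCZ]{CCZ} H.-D. Cao, B.-L. Chen and X.-P. Zhu, \emph{Recent
developments on Hamilton's Ricci flow}, Surv. Differ. Geom. \textbf{12} (2008).

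\bibitem[CZ]{CZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking
Ricci solitons}, J. Differential Geom. \textbf{85} (2010).

\bibitem[Ca]{Ca} T. Carson, \emph{A Pohozaev identity on warped product
solitons}, arXiv:1602.01055.

\bibitem[Ch]{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow},
J. Differential Geom. \textbf{82} (2009).

\bibitem[ChZ]{ChZ} X. Cheng and D. Zhou, \emph{Eigenvalues of the drifted
Laplacian on complete metric measure spaces}, Commun. Contemp. Math.
\textbf{19} (2017).

\bibitem[DHW]{DHW} A. S. Dancer, S. J. Hall and M. Y. Wang, \emph{Cohomogeneity
one shrinking Ricci solitons: an analytic and numerical study}, Asian J. Math.
\textbf{17} (2013).

\bibitem[DW]{DW} Y. Deng and G. Wang, \emph{Rigidity of cohomogeneity one
shrinking gradient Ricci solitons on $\mathbb S^4$ and
$\mathbb S^2\times\mathbb S^2$}, arXiv:2612.16473.

\bibitem[D]{D} A. Derdzinski, \emph{Ricci solitons}, arXiv:1712.06055.

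\bibitem[DM]{DM} A. Derdzinski and G. Maschler, \emph{Local classification of
conformally-Einstein K\"ahler metrics in higher dimensions}, Proc. London Math.
Soc. \textbf{87} (2003).

\bibitem[DRT]{DRT} N. Dung, E. Ribeiro Jr and H. Tran, \emph{Conformally
K\"ahler Ricci shrinkers with isoparametric potential}, arXiv:2612.13147.

\bibitem[FT]{FT} B. Firester and R. Tsiamis, \emph{Cohomogeneity two Ricci
solitons with sub-Euclidean volume}, preprint, 2024.

\bibitem[Fo]{Fo} F. T.-H. Fong, \emph{On 4-dimensional $J$-invariant shrinking
Ricci solitons}, arXiv:1401.4748.

\bibitem[IKMS]{IKMS} J. Isenberg, D. Knopf, Z. Ma and N. Sesum, \emph{Local
singularities of compact multiply warped Ricci flow solutions},
arXiv:2502.08500.

\bibitem[I]{I} T. Ivey, \emph{Local existence of Ricci solitons}, Manuscripta
Math. \textbf{91} (1996).

\bibitem[L]{L} C. LeBrun, \emph{On Einstein, Hermitian 4-manifolds},
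J. Differential Geom. \textbf{90} (2012).

\bibitem[LW]{LW} Y. Li and B. Wang, \emph{On K\"ahler Ricci shrinker surfaces},
arXiv:2301.09784.

\bibitem[M1]{M1} G. Maschler, \emph{Special K\"ahler-Ricci potentials and Ricci
solitons}, Ann. Global Anal. Geom. \textbf{34} (2008), arXiv:0708.1047.

\bibitem[M2]{M2} G. Maschler, \emph{Conformally K\"ahler Ricci solitons and base
metrics for warped product Ricci solitons}, Pacific J. Math. \textbf{286}
(2017), arXiv:1504.08351.

\bibitem[N]{N} K. Nomizu, \emph{On local and global existence of Killing vector
fields}, Ann. of Math. \textbf{72} (1960).

\bibitem[P]{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.

\bibitem[RT]{RT} E. Ribeiro Jr and H. Tran, \emph{Steady conformally K\"ahler
Ricci solitons with isoparametric potential}, arXiv:2610.40994.

\bibitem[Z]{Z} Z.-H. Zhang, \emph{Gradient shrinking solitons with vanishing
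Weyl tensor}, Pacific J. Math. \textbf{242} (2009).

\end{thebibliography}

\end{document}
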